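\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bk}{\mathbb K}
\newcommand\F{\mathcal F}
\newcommand\M{\mathcal M}
\newcommand\Oo{\mathcal O}
\DeclareMathOperator{\vcd}{vcd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On ground fields of arithmetic hyperbolic reflection groups
of arbitrary covolume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider groups generated by reflections in arithmetic groups of
hyperbolic spaces, in any dimension and with no assumption on the covolume.
If such a group is not virtually free, its ground field belongs to an
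explicit finite set and has degree at most $31$. Virtually free examples
exist over every totally real field. For finitely generated groups of
virtual cohomological dimension at least $3$, the degree is at most $24$.
This covers all arithmetic reflection groups of finite covolume in
dimensions at least $4$, where Nikulin's bound was $138$ and the best
published bound is $25$.
\end{abstract}

\section{Introduction}\label{introduction}

In \cite{NikII}, Nikulin showed that ground fields of arithmetic hyperbolic
reflection groups in dimensions $n\ge 4$ lie in explicit finite sets and
have degree at most $138$. His later paper \cite{NikT}, together with
Belolipetsky and Linowitz \cite[Corollary 5.1]{BL}, gives the bound $25$
in all dimensions. For $n=3$ and $n=2$ one has the bounds $9$ and $7$,
see \cite{BL} and \cite{Lin}. Fisher and Hurtado \cite{FH} deduced from the
arithmetic Margulis lemma a non-explicit bound depending on $n$. For the
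history of the subject, see \cite{Bel}.

All these results are about groups of finite covolume. Their proofs
use either a compact face of the fundamental chamber or an estimate of its
volume. However, the reflections of an arithmetic group usually generate a
subgroup of infinite covolume (such groups are studied in \cite{BK}).

Here we remove the assumption on the covolume. We show that {\it outside an
explicit finite set of ground fields, all of degree at most $31$, every
group generated by reflections in an arithmetic group is virtually free}
(Theorem \ref{thmain}). The set does not depend on the dimension.
Virtually free groups must be excluded, since irreducible ones exist over
every totally real field in every dimension (Proposition \ref{propfree}).
For finitely generated groups of virtual cohomological dimension
$\vcd\ge 3$ we get the bound $24$. In particular, the numbers $138$ and
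$25$ above can be replaced by $24$.

We do not expect the constants to be optimal, and we do not determine the
exact list of fields. The triangle group $(2,3,11)$ shows that $31$ cannot
be replaced by a number less than $5$. For finite covolume in dimensions
$2$ and $3$, the bounds of \cite{Lin} and \cite{BL} are better than ours.

The proof has two parts. First, in any induced cycle of faces of the
chamber we find three faces which are close to each other. This adapts
Nikulin's method of narrow parts \cite{Nik1}, \cite{Nik3} (see also
Allcock \cite{All}) to cycles which need not bound a plane polygon. Three
nearby mirrors are also the source of the bound in \cite{FH}. Second, we
bound the degree for such triples. Instead of Fekete's theorem, which is
used in \cite{NikII}, we apply Smyth's method of auxiliary functions
\cite{Smy} to an additive relation attached to a dihedral group. No spectral
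estimates and no discriminant bounds are needed in these two parts.

\section{Ground fields of V-arithmetic reflection groups}\label{sec:main}

Let $\bk\subset\br$ be a totally real number field of degree $N$, with
ring of integers $\Oo$ and identity embedding $\sigma^{(+)}$.
Let $L$ be an $\Oo$-lattice of rank $n+1\ge 3$ with a symmetric bilinear form
which has signature $(1,n)$ for $\sigma^{(+)}$ and is negative definite for
all $\sigma\ne\sigma^{(+)}$. The group $O^+(L)$ of automorphisms preserving
each half of the light cone acts discretely on the hyperbolic space of
dimension $n$. It has finite covolume, and it is cocompact if $N>1$.

Adapting the terminology of \cite{NikII}, we call any subgroup
$W\subset O^+(L)$ generated by reflections a {\it V-arithmetic reflection
group with the ground field $\bk$}. It need not be finitely generated.
By Vinberg \cite{Vin1} (see also \cite[Sec. 2]{Bel}), arithmetic hyperbolic
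reflection groups are exactly the groups of this kind which have finite
covolume.

A {\it root} of $W$ is a real vector with square $-2$ perpendicular to a
mirror of $W$. It is proportional to a vector of $L$. For three roots we put
\begin{equation}
a=\delta_1\cdot\delta_3,\quad b=\delta_2\cdot\delta_3,\quad
c=\delta_1\cdot\delta_2,\quad t=4-a^2-b^2-c^2-abc.
\label{abc}
\end{equation}
Their Gram determinant is $-2t$. The product of the reflections in
$\delta_1$ and $\delta_3$ has trace $n-3+a^2$, so $a$ is an algebraic
integer. Thus $a^2,b^2,c^2,abc\in\Oo$. For $\sigma\ne\sigma^{(+)}$, the
images of these four numbers are the same expressions for three vectors with
square $-2$ in a negative definite space. In particular,
\begin{equation}
0\le\sigma(a^2),\,\sigma(b^2),\,\sigma(c^2)\le 4,\qquad \sigma(t)\ge 0.
\label{conj}
\end{equation}
If $b>2$, only one embedding sends $b^2$ to a number greater than $4$, and
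hence $\bk=\bq(b^2)$.

We now introduce our sets of fields. As in \cite[Sec. 2]{NikII}, $\F T$ is
the set of ground fields of arithmetic triangle groups, found by Takeuchi
\cite{Tak}. It consists of $13$ fields of degree $\le 5$. It contains $\bq$
and the ground fields of all arithmetic Lann\'er diagrams with at least three
vertices. We put
$$
\beta(a,c)=\bigl(\sqrt{2+a}+\sqrt{2+c}\,\bigr)^2-2 .
$$

\begin{definition}\label{defgraphs}
We denote by $\Gamma^{(3)}_i$, $1\le i\le 4$, the set of Gram graphs
$(a,b,c)$ of triples of roots of V-arithmetic reflection groups which satisfy
the following conditions, where $m,m'\ge 2$ are integers.
\begin{itemize}
\item[$\Gamma^{(3)}_1$:] $c=2\cos(\pi/m)$, $a=2\cos(\pi/m')$, $a+c>0$ and
$2<b\le\beta(a,c)$. If $\{m,m'\}=\{2,3\}$, we also require $b\le 3.1$.
\item[$\Gamma^{(3)}_2$:] $c=2\cos(\pi/m)$, $2<a\le 6$ and $2<b\le 8$.
\item[$\Gamma^{(3)}_3$:] $c=2\cos(\pi/m)$, $2<a\le 8$ and $2<b\le 33$.
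If $m=2$, we also require $a^2b^2(a^2+b^2)\le 10^7$.
\item[$\Gamma^{(3)}_4$:] $2<a\le 5/2$, $2<b\le 5/2$ and $0\le c\le 16$.
\end{itemize}
The set of their ground fields $\bq(b^2)$ is denoted by $\F\Gamma^{(3)}_i$.
\end{definition}

\begin{theorem}\label{thgraphs}
The sets $\Gamma^{(3)}_i$ and $\F\Gamma^{(3)}_i$, $1\le i\le 4$, are finite.

Fields from $\F\Gamma^{(3)}_1$, $\F\Gamma^{(3)}_2$ and $\F\Gamma^{(3)}_4$
have degree at most $24$.

Fields from $\F\Gamma^{(3)}_3$ have degree at most $31$.
\end{theorem}

We prove this in Sect.~\ref{sec:graphs}. Our main result is as follows.

\begin{theorem}\label{thmain}
Let $W$ be a V-arithmetic reflection group of any covolume, in any dimension
$n\ge 2$, with the ground field $\bk$.

(a) If $W$ is not virtually free, then $\bk$ belongs to one of the finite
sets $\F T$, $\F\Gamma^{(3)}_i$, $1\le i\le 4$. Hence $[\bk:\bq]\le 31$.

(b) If $W$ is finitely generated and $\vcd W\ge 3$, then $\bk$ belongs to
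one of the sets $\F T$, $\F\Gamma^{(3)}_1$, $\F\Gamma^{(3)}_2$. Hence
$[\bk:\bq]\le 24$.
\end{theorem}

If $W$ has finite covolume and $\bk\ne\bq$, then $W$ is cocompact and
$\vcd W=n$. So the conclusion of (b) holds for all arithmetic hyperbolic
reflection groups in dimensions $n\ge 3$.

\medskip

For the proof we need four lemmas. {\it Until the end of the proof we assume
that $\bk\notin\F T$.} Then $N>1$, and the form has no isotropic vectors
over $\bk$.

Let $\M$ be a fundamental chamber of $W$, and $o$ its interior point,
$o^2=1$. Let $P(\M)$ be the set of roots $\delta$ which are perpendicular to
codimension one faces of $\M$ and have $\delta\cdot o>0$. The corresponding
reflections are Coxeter generators of $W$, see \cite{Vin2}. For distinct
$\delta_i,\delta_j\in P(\M)$, the number $a_{ij}=\delta_i\cdot\delta_j$ is
$2\cos(\pi/m)$ if the product of the two reflections has finite order $m$.
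Otherwise $a_{ij}\ge 2$, and in fact $a_{ij}>2$, because a plane defined
over $\bk$ cannot be degenerate.

Let $G$ be the graph on $P(\M)$ in which $\delta_i$, $\delta_j$ are
{\it adjacent} when $a_{ij}<2$. (Thus perpendicular roots are adjacent.)
A {\it clique} is a set of pairwise adjacent vertices. A {\it hole} is an
induced cycle of length at least $4$.

\begin{lemma}\label{lemclique}
Every clique of $G$ has at most $n$ vertices and generates a finite group.
\end{lemma}

\begin{proof}
It suffices to show that every finite clique has a negative definite Gram
matrix. A minimal counterexample has at least three vertices, and it is a
connected parabolic diagram or a Lann\'er diagram. In the first case, a
positive combination of the roots is perpendicular to all of them. It is
non-zero, since its product with $o$ is positive. So the roots span a
degenerate subspace defined over $\bk$, which is impossible. In the second
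case, the Gram determinant changes its sign under every
$\sigma\ne\sigma^{(+)}$, and so it generates $\bk$. The Lann\'er diagram is
then arithmetic with the ground field $\bk$, by Vinberg's criterion
\cite{Vin1}. This contradicts $\bk\notin\F T$.
\end{proof}

For finitely generated groups, the next lemma follows from Mihalik and
Tschantz \cite[Theorem 34]{MT}. Decompositions of infinite graphs of the kind
used below go back to Halin \cite{Hal}.

\begin{lemma}\label{lemfree}
Any induced subgraph $G'\subset G$ without holes can be well ordered so that
the earlier neighbours of each vertex form a clique. If $G$ has no holes,
then $W$ is virtually free.
\end{lemma}

\begin{proof}
We construct the order by transfinite induction, keeping the following
property of the set $Y$ of vertices already chosen: for every component $C$
of $G'-Y$, the set $Y_C$ of vertices of $Y$ having a neighbour in $C$ is a
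clique. The property holds for $Y=\emptyset$ and passes to increasing unions.

Take a component $C$. The clique $Y_C$ is finite. Choose $v\in C$ with the
greatest number of neighbours in $Y_C$. We claim that $v$ is adjacent to all
of $Y_C$. Suppose it is not adjacent to $y\in Y_C$, and let $v=v_0,\dots,v_l$
be a shortest path in $C$ from $v$ to a neighbour of $y$. Let $y'\in Y_C$ be
adjacent to $v$, and let $v_i$ be its last neighbour on the path. Then $i=l$,
since otherwise $y',v_i,\dots,v_l,y$ is a hole. So $v_l$ has more neighbours
in $Y_C$ than $v$, a contradiction. Thus $Y_C\cup\{v\}$ is a clique, and we
can take $v$ as the next vertex. This proves the first statement.

Now let $G'=G$, and let $C_v$ be the clique of earlier neighbours of $v$.
Join each vertex $v$, except the first, to the last element $u$ of $C_v$,
or to the first vertex $u$ if $C_v=\emptyset$. We obtain a tree, and
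$C_v\subset C_u\cup\{u\}$. Put the finite group generated by $C_v\cup\{v\}$
at $v$, and the group generated by $C_v$ on the edge $uv$. The sets
$C_v\cup\{v\}$ containing a given root form a subtree, and every edge of $G$
lies in one of these sets. So the fundamental group of this tree of groups
has the Coxeter presentation of $W$. Hence $W$ acts on a tree with finite
stabilizers. Its intersection with a torsion-free subgroup of finite index in
$O^+(L)$ acts freely, and is therefore free.
\end{proof}

Next we represent roots by balls in the Euclidean space $o^\perp$, where
$|x|^2=-x^2$. For $\delta_i\in P(\M)$ write
$$
\delta_i=\frac{\sqrt2}{r_i}\,(o+u_i),\qquad r_i>0,\quad u_i\in o^\perp .
$$
Then $|u_i|^2=1+r_i^2$, and
\begin{equation}
a_{ij}=\frac{|u_i-u_j|^2-r_i^2-r_j^2}{r_ir_j}.
\label{balls}
\end{equation}
Let $B_i$ be the ball with centre $u_i$ and radius $r_i$. We call $r_i$ the
{\it radius} of $\delta_i$.

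\begin{lemma}\label{lemchain}
Let $\delta_1,\dots,\delta_l$ be a path in $G$ with $a_{1l}>2$. Let positive
numbers $\rho_i$ satisfy $\rho_1\le r_1$, $\rho_l\le r_l$, and
$\rho_i\ge r_i$ for $1<i<l$. Then
\begin{equation}
\rho_1\rho_l\,a_{1l}\le
\left(\sum_{i=1}^{l-1}
\sqrt{\rho_i^2+\rho_{i+1}^2+a_{i,i+1}\rho_i\rho_{i+1}}\right)^2
-\rho_1^2-\rho_l^2 .
\label{chain}
\end{equation}
In particular, if $l=3$ and $r_2\le r_1,r_3$, then
$a_{13}\le\beta(a_{12},a_{23})$.
\end{lemma}

\begin{proof}
For two balls whose boundaries meet, the right hand side of \eqref{balls}
depends only on the angle of intersection. For two disjoint balls it equals
$2\cosh d$, where $d$ is the distance between the half-spaces which they bound
in the upper half-space model over $o^\perp$. So it does not decrease when
disjoint balls are replaced by balls contained in them.

Replace $B_1$ by the ball of radius $\rho_1$ which lies in $B_1$ and touches
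$\partial B_1$ at a point of $\partial B_1\cap\partial B_2$. Do the same with
$B_l$, using $B_{l-1}$. The numbers $a_{i,i+1}$ do not change, and $a_{1l}$
does not decrease. The triangle inequality for the centres now gives
\eqref{chain} with $\rho_i=r_i$ for $1<i<l$. The right hand side is
increasing in these $\rho_i$. For the last statement, take all $\rho_i$
equal to $r_2$.
\end{proof}

Note that $\beta(a_{12},a_{23})<14$, which is the constant of \cite{Nik1}.
Since \eqref{chain} is homogeneous, we may multiply all radii by a common
factor when we apply it.

\begin{lemma}\label{lemquad}
A hole of length $4$ contains a triple from $\Gamma^{(3)}_1$.
\end{lemma}

\begin{proof}
Number the hole cyclically so that $a_{13}\le a_{24}$ and
$a_{12}+a_{23}\ge a_{14}+a_{34}$. The vectors $\delta_1+\delta_3$ and
$\delta_2+\delta_4$ have positive squares $2(a_{13}-2)$ and $2(a_{24}-2)$.
By the reverse Cauchy--Schwarz inequality,
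$$
0<2(a_{13}-2)\le(\delta_1+\delta_3)\cdot(\delta_2+\delta_4)
\le 2(a_{12}+a_{23}).
$$
So $(a,b,c)=(a_{12},a_{13},a_{23})$ satisfies $a+c>0$ and
$b\le 2+a+c\le\beta(a,c)$. If $\{m,m'\}=\{2,3\}$, this gives $b\le 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By Theorem \ref{thgraphs}, it suffices to find a triple of roots of the
required kind. We use the following consequence of Lemma \ref{lemchain}.

\smallskip
$(*)$ {\it Let $\delta_j$ be adjacent to two non-adjacent roots $\delta_i$,
$\delta_l$, and let $r_j\le r_i,r_l$. Then these three roots give a graph
from $\Gamma^{(3)}_1$, unless $(a_{ij},a_{jl})$ is $(0,0)$, $(0,1)$ or
$(1,0)$.}
\smallskip

(a) By Lemma \ref{lemfree}, $G$ has a hole. By Lemma \ref{lemquad}, we can
assume that its length is at least $5$. Order its vertices by increasing
radius, breaking ties arbitrarily. Call a vertex {\it small} if it precedes
both of its neighbours in the hole. By $(*)$, we can assume that at every
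small vertex one of the two products with its neighbours is $0$, and the
other is $0$ or $1$.

Number the hole cyclically so that $\delta_3$ is the first vertex in our
order which is not small, and $\delta_2$ precedes $\delta_3$. Normalize
$r_3=1$. Then $\delta_2$ is small. Hence $\delta_1$ is not small, and
$r_1\ge 1$. For $\delta_4$ there are two possibilities. Either it follows
$\delta_3$, and $r_4\ge 1$. Or it precedes $\delta_3$; then it is small and
$r_5\ge 1$, and by symmetry we can assume $r_2\le r_4$. Put
$$
\rho=\min\{r_4,1\},\qquad p=\sqrt{1+\rho^2},\qquad q=\sqrt{1+\rho+\rho^2}.
$$
In both cases $r_2\le\rho$. The root $\delta_1$ is not adjacent to $\delta_3$
or $\delta_4$. Lemma \ref{lemchain}, with the numbers $(1,\rho,1)$ and
$(1,\rho,1,\rho)$, gives
\begin{align}
a_{13}&\le A(\rho):=(p+q)^2-2=\rho+2\rho^2+2pq, \label{a13}\\
a_{14}&\le \frac{\bigl(p+q+\sqrt{1+\rho^2+a_{34}\rho}\,\bigr)^2-p^2}{\rho}.
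\label{a14}
\end{align}
The function $A$ is increasing, $A(1/3)=(5+2\sqrt{130})/9<3.09$, and
$A(1)=3+2\sqrt6<7.9$.

{\bf Case 1:} $\rho<1/3$. Then $\delta_4$ is small, and also
$a_{35}\le A(\rho)$. If one of $a_{12}$, $a_{23}$, $a_{34}$, $a_{45}$ is $1$,
then $\delta_1,\delta_2,\delta_3$ or $\delta_3,\delta_4,\delta_5$ give a graph
from $\Gamma^{(3)}_1$. If all four are $0$, Lemma \ref{lemchain} gives
$$
a_{13},\,a_{35}\le 2+4\rho^2<5/2,\qquad a_{15}\le 14+16\rho^2<16
$$
(the last bound is trivial if $\delta_1$, $\delta_5$ are adjacent).
So $(a_{13},a_{35},a_{15})\in\Gamma^{(3)}_4$.

{\bf Case 2:} $1/3\le\rho\le 1$. We show that
$(a_{13},a_{14},a_{34})\in\Gamma^{(3)}_3$. By \eqref{a13}, $a_{13}<8$.

Consider positive functions of $\rho$ whose logarithm is a convex function of
$\ln\rho$. This class contains positive monomials in $\rho^{\pm1}$, and it is
closed under sums, products and positive powers. Any such function takes its
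maximum on $[1/3,1]$ at an endpoint.

If $a_{34}>1$, then $\delta_4$ is not small, so $\rho=1$ and
$a_{14}\le(\sqrt2+\sqrt3+2)^2-2<25$. If $a_{34}\le 1$, then
$a_{14}\le 4q(p+q)/\rho$. This function belongs to our class, and its values
at $1/3$ and $1$ are less than $32.6$ and $21.8$. Thus always $a_{14}<33$.

Finally, if $a_{34}=0$, then $a_{14}\le B(\rho):=(3p+q)(p+q)/\rho$, where
$B(1/3)<29.6$ and $B(1)=9+4\sqrt6<18.8$. The function $A^2B^2(A^2+B^2)$
belongs to our class. Its values at $1/3$ and $1$ are less than
$7.5\cdot10^6$ and $9.2\cdot 10^6$. This proves (a).

\medskip

(b) Now $G$ is finite. By Lemma \ref{lemclique}, the nerve of $W$ is the
simplicial complex of cliques of $G$. By \cite[Corollary 8.5.5]{Dav},
$\vcd W$ is the greatest $j+1$ such that the complement of some closed
(possibly empty) simplex in the nerve has non-zero reduced cohomology in
degree $j$. Such a complement deformation retracts to the full subcomplex on
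the remaining vertices. So there is a full subcomplex $X$ with
$H^j(X,\bz)\ne0$ for some $j\ge 2$. We choose $X$ minimal, and we let
$\delta_0$ be its vertex of least radius.

By minimality and the Mayer--Vietoris sequence, the link of $\delta_0$ in $X$
has non-zero cohomology in degree $j-1\ge 1$. This link is the complex of
cliques of an induced subgraph $G'$ of $G$. If $G'$ had no holes, we could
add its vertices in the order of Lemma \ref{lemfree}. Each step adds an
isolated point or a cone over a simplex, so all components of the link would
be contractible. Hence there is a hole $\delta_1,\dots,\delta_k$ whose
vertices are all adjacent to $\delta_0$ and have radii $\ge r_0$.

By Lemma \ref{lemquad}, we can assume $k\ge5$. By $(*)$, we can assume that
$a_{0i}+a_{0l}\le 1$ whenever $\delta_i$, $\delta_l$ are distinct and not
adjacent. Then every $a_{0i}$ is $0$ or $1$, and the vertices with
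$a_{0i}=1$ are pairwise adjacent. So we can number the hole in such a way that
$a_{0i}=0$ for $i\ge 3$. The root $\delta_5$ is not adjacent to $\delta_2$ or
$\delta_3$. Lemma \ref{lemchain} gives
$$
a_{35}\le\beta(0,0)=6,\qquad a_{25}\le\beta(0,1)=3+2\sqrt6<8.
$$
Thus $(a_{35},a_{25},a_{23})\in\Gamma^{(3)}_2$, which proves (b).
\end{proof}

Theorem \ref{thmain} shows that for large degree the reflections are very far
from generating a subgroup of finite index.

\begin{corollary}
Let $[\bk:\bq]>31$, and let $W$ be generated by all reflections of $O^+(L)$.
Then $W$ is virtually free, and $\vcd\,(O^+(L)/W)\ge n-1$.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{thmain}(a). The quotient is isomorphic
to the stabilizer of $\M$ in $O^+(L)$, so it is virtually torsion-free. Hence
$n=\vcd O^+(L)\le\vcd W+\vcd\,(O^+(L)/W)$, and $\vcd W\le 1$.
\end{proof}

The hypothesis of Theorem \ref{thmain}(a) cannot be omitted.

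\begin{proposition}\label{propfree}
For every totally real number field $\bk\subset\br$ and every $n\ge 2$,
there is a V-arithmetic reflection group which is a free product of $n+1$
groups of order two, whose roots $\delta_1,\dots,\delta_{n+1}$ span
$\br^{n+1}$, and for which $\bk=\bq((\delta_1\cdot\delta_2)^2)$.
\end{proposition}

\begin{proof}
Take $L=\Oo^{n+1}$ with the form $\varepsilon x_0^2-x_1^2-\dots-x_n^2$, where
$\varepsilon\in\Oo$ is positive and its other conjugates are negative. The
group $O^+(L)$ contains the reflection in $x_1=0$. Since it has finite
covolume, the pairs of fixed points of its loxodromic elements are dense among
pairs of points at infinity. Applying high powers of such elements to the
mirror $x_1=0$, we find mirrors in any neighbourhood of any point at infinity.

Choose $n+1$ points at infinity which span $\br^{n+1}$, and mirrors
sufficiently close to them. The roots are linearly independent, and the
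mirrors cut off half-spaces with pairwise disjoint closures. So the
reflections generate their free product, and $\delta_1\cdot\delta_2>2$.
\end{proof}

The integrality of $W$ cannot be omitted in (a) either. Dotti and Kolpakov
\cite{DK} constructed quasi-arithmetic polygon groups whose ground fields
have unbounded degree.

\section{V-arithmetic graphs $\Gamma^{(3)}_1$, $\Gamma^{(3)}_2$,
$\Gamma^{(3)}_3$, $\Gamma^{(3)}_4$ and their fields}\label{sec:graphs}

This section contains the proof of Theorem \ref{thgraphs}. The algebraic
integers $a^2$, $b^2$, $c^2$ and all their conjugates are bounded, by
Definition \ref{defgraphs} and \eqref{conj}. So finiteness follows from the
bounds for $N=[\bk:\bq]$. In proving these bounds we can assume $N\ge 4$.

\subsection{Some general results.}\label{subsec:general}

We use an auxiliary function of the type introduced by Smyth \cite{Smy} for
the trace problem. The five polynomials are the usual first ones in that
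problem, and the coefficients are chosen for our purpose:
\begin{equation}
\begin{split}
F(z)={}&0.66\ln|z|+0.69\ln|z-1|+0.09\ln|z-2|\\
&+0.23\ln|z^2-3z+1|+0.08\ln|z^3-5z^2+6z-1|.
\end{split}
\label{defF}
\end{equation}
We can write $F(z)=\sum w_j\ln|z-\xi_j|$, where the eight roots $\xi_j$ lie in
$[0,4)$ and $\sum w_j=2.14$. Their weighted mean is $\nu=1.96/2.14<1$.
In the Appendix we check that
\begin{equation}
F(z)\le z-1.706\qquad\text{for } 0\le z\le 4.
\label{smyth}
\end{equation}

\begin{lemma}\label{lemtrace}
Let $z_1,\dots,z_r\in\Oo$ lie outside $[0,4]$, and let
$0\le\sigma(z_i)\le 4$ for all $\sigma\ne\sigma^{(+)}$. Suppose that
$$
\sum_{\sigma\ne\sigma^{(+)}}\sigma(z_1+\dots+z_r)\le s(N-1)+s_0 .
$$
Then
$$
(1.706\,r-s)(N-1)\le s_0+2.14\sum_{i=1}^r\ln|z_i-\nu| .
$$
\end{lemma}

\begin{proof}
The values at $z_i$ of the five polynomials in \eqref{defF} are non-zero
algebraic integers. Their norms have absolute value at least $1$, so
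$\sum_\sigma F(\sigma(z_i))\ge 0$. For $\sigma\ne\sigma^{(+)}$ we apply
\eqref{smyth}. For $\sigma^{(+)}$, all differences $z_i-\xi_j$ have the same
sign, and concavity of the logarithm gives $F(z_i)\le 2.14\ln|z_i-\nu|$.
It remains to sum over $i$.
\end{proof}

We apply this to a triple \eqref{abc} with $a\ge0$, $b>2$ and
$c=2\cos\theta$, where $\theta=\pi/m$. Put
$$
Q=a^2+b^2+abc,\qquad S=4-c^2=4\sin^2\theta,\qquad R=Q/S .
$$
Then $Q>4$ and $t=S-Q<0$. For $\sigma\ne\sigma^{(+)}$, the numbers
$\sigma(Q)$ and $\sigma(t)$ are non-negative, and their sum $\sigma(S)$ lies
in $(0,4]$.

\medskip

{\bf Case 1:} $m\ne2,3,5$. We take $z_1=Q$ and $z_2=t$. The mean value of
the conjugates of $S=2-2\cos(2\pi/m)$ is $2-2\mu(m)/\varphi(m)$, where $\mu$
and $\varphi$ are the M\"obius and Euler functions. For $m=7$ it is $7/3$,
and $7/3-S<1.6$. For the other $m$ it is at most $9/4$, because $\mu(m)=-1$
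then implies $\varphi(m)\ge 8$. Also
$|Q-\nu|\,|t-\nu|\le(Q-\nu)(Q+\nu)\le Q^2$. Lemma \ref{lemtrace} gives
\begin{equation}
N-1\le\max\left\{\frac{1.6+4.28\ln Q}{3.412-7/3},\
\frac{2.25+4.28\ln Q}{3.412-9/4}\right\}.
\label{boundA}
\end{equation}

\medskip

{\bf Case 2:} $m=2,3,5$. We use all mirrors of the dihedral group generated
by the reflections in $\delta_1$ and $\delta_2$. They have the roots
$$
e_j=\frac{\sin((j+1)\theta)\,\delta_1+\sin(j\theta)\,\delta_2}{\sin\theta},
\qquad 0\le j\le m-1.
$$
Since $|a\exp(i\theta)+b|^2=Q$, there is a real $\psi$ such that
$$
x_j:=(e_j\cdot\delta_3)^2=4R\sin^2(\psi+j\theta),\qquad 0\le j\le m-1.
$$
We also put
$$
t_j:=\frac{\sin^2(j\theta)}{\sin^2\theta}\,t=4(1-R)\sin^2(j\theta),
\qquad 1\le j\le m-1 .
$$
The sum of the $x_j$ is $2mR$, and the sum of the $t_j$ is $2m(1-R)$. This
gives our main relation:
\begin{equation}
x_0+\dots+x_{m-1}+t_1+\dots+t_{m-1}=2m.
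\label{relation}
\end{equation}

All its terms belong to $\Oo$. For $x_j$ this holds because $e_j$ is a root.
For $t_j$ it holds because $\sin^2(j\theta)/\sin^2\theta\in\bz[c^2]$. For
$\sigma\ne\sigma^{(+)}$ their images lie in $[0,4]$, by \eqref{conj} and
$0\le\sigma(R)\le1$. For the identity embedding, $x_0=a^2$, and for $j\ge1$
we have $x_j\ge b^2>4$ and $t_j<0$.

Since $m\le 5$, we have $4\sin^2(j\theta)>1>\nu$, and therefore
$|t_j-\nu|\le4R\sin^2(j\theta)$. The identity
$\prod_{j=0}^{m-1}2\sin(\psi+j\theta)=2\sin(m\psi)$ and the inequality
$|\sin(m\psi)|\le m|\sin\psi|$ now give
\begin{equation}
\prod_{j=0}^{m-1}x_j\le 4R^m,\qquad
\prod_{j=1}^{m-1}x_j\le m^2R^{m-1},\qquad
\prod_{j=1}^{m-1}|t_j-\nu|\le m^2R^{m-1}.
\label{products}
\end{equation}

Suppose that $a>2$. We apply Lemma \ref{lemtrace} to all $2m-1$ terms of
\eqref{relation}, with $s=2m$ and $s_0=0$. We obtain
\begin{equation}
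N-1\le\frac{2.14\ln(4m^2R^{2m-1})}{1.706\,(2m-1)-2m}.
\label{boundB}
\end{equation}
For $m=2$ we keep the exact value $x_0x_1=a^2b^2$, and get
\begin{equation}
N-1\le\frac{2.14\ln\bigl(a^2b^2(a^2+b^2)\bigr)}{1.118}.
\label{boundC}
\end{equation}

Suppose instead that $m\in\{3,5\}$ and $a=2\cos(\pi/m')$ with
$m'\in\{2,3,5\}$. Put $\epsilon=0$ if $m'=2$, and $\epsilon=1$ otherwise. Then
$\sum_{\sigma\ne\sigma^{(+)}}\sigma(x_0)\ge\epsilon(N-1)$. Indeed, $x_0=1$
for $m'=3$. For $m'=5$ the sum is $3N/2-(3+\sqrt5)/2$, and $N\ge4$. We apply
Lemma \ref{lemtrace} to the $2m-2$ terms of \eqref{relation} other than $x_0$,
with $s=2m-\epsilon$ and $s_0=0$. We obtain
\begin{equation}
N-1\le\frac{2.14\ln(m^4R^{2m-2})}{1.706\,(2m-2)-2m+\epsilon}.
\label{boundD}
\end{equation}
In \eqref{boundB} and \eqref{boundD}, $R=Q/3$ for $m=3$, and
$R=2Q/(5-\sqrt5)$ for $m=5$.

\subsection{The graphs $\Gamma^{(3)}_1$ and their fields.}

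The definition is symmetric in $m$ and $m'$. If one of them is different from
$2,3,5$, we call it $m$. Since $b<14$, we have $Q\le(a+b)^2\le256$.
Otherwise we assume $m\ge m'$. The definition of $\Gamma^{(3)}_1$ then gives
the following upper bounds.
$$
\begin{array}{l|c|c|c|c}
 & b & Q & \text{inequality} & N-1\\ \hline
m\ne2,3,5 & 14 & 256 & \eqref{boundA} & 23.5\\
(m,m')=(3,2) & 3.1 & 9.61 & \eqref{boundD} & 23.6\\
(m,m')=(3,3) & 10 & 111 & \eqref{boundD} & 22.2\\
(m,m')=(5,2) & 9 & 81 & \eqref{boundD} & 22.9\\
(m,m')=(5,3),\,(5,5) & 12.473 & 191 & \eqref{boundD} & 21.2
\end{array}
$$
In every case $N\le24$.

\subsection{The graphs $\Gamma^{(3)}_2$, $\Gamma^{(3)}_3$ and their fields.}

Here $a>2$. We use $Q\le(a+b)^2$. For $\Gamma^{(3)}_2$ we have $Q\le256$ and
$a^2b^2(a^2+b^2)\le230400$. For $\Gamma^{(3)}_3$ we have $Q\le1681$, and
$a^2b^2(a^2+b^2)\le10^7$ if $m=2$. This gives the following upper bounds
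for $N-1$.
$$
\begin{array}{l|c|c|c}
 & \text{inequality} & \Gamma^{(3)}_2 & \Gamma^{(3)}_3\\ \hline
m=2 & \eqref{boundC} & 23.7 & 30.9\\
m=3 & \eqref{boundB} & 21.9 & 29.9\\
m=5 & \eqref{boundB} & 20.7 & 27.5\\
m\ne2,3,5 & \eqref{boundA} & 23.5 & 30.96
\end{array}
$$
Thus $N\le24$ for $\Gamma^{(3)}_2$, and $N\le31$ for $\Gamma^{(3)}_3$.

\subsection{The graphs $\Gamma^{(3)}_4$ and their fields.}

Here there may be no finite dihedral group, but $a$ and $b$ are close to $2$.
Put $E=(ab+2c)^2\in\Oo$. Then $4t+E=(4-a^2)(4-b^2)$. For
$\sigma\ne\sigma^{(+)}$ both $\sigma(t)$ and $\sigma(E)$ are non-negative,
and the inequality between arithmetic and geometric means gives
\begin{equation}
0\le\sigma(t^4E)\le5^{-5}\,\sigma\bigl((4-a^2)(4-b^2)\bigr)^5 .
\label{amgm}
\end{equation}
For $x=w+w^{-1}$ put
$$
U_j(x)=\frac{w^j-w^{-j}}{w-w^{-1}},\qquad
\Pi(x)=\prod_{j=1}^{15}U_j(x)^{2(16-j)}\in\bz[x^2].
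$$
We have $\sum(16-j)=120$ and $\sum j(16-j)=680$. If $-2\le x\le2$, then
$|w|=1$, and Hadamard's inequality for the Vandermonde determinant gives
\begin{equation}
0\le(4-x^2)^{120}\,\Pi(x)=\prod_{0\le i<j\le15}|w^{2i}-w^{2j}|^2\le16^{16}.
\label{vandermonde}
\end{equation}
Consider the non-zero integer $\alpha=(t^4E)^{24}\,\Pi(a)\,\Pi(b)\in\Oo$.
By \eqref{amgm} and \eqref{vandermonde}, for $\sigma\ne\sigma^{(+)}$,
$$
\ln|\sigma(\alpha)|\le32\ln16-120\ln5<-104 .
$$
For $2<x\le5/2$ we have $0<U_j(x)\le U_j(5/2)<\frac23\,2^j$. Hence
$$
\ln\Pi(x)\le1360\ln2-240\ln(3/2)<845.4 .
$$
Moreover, $|t|\le364.5$ and $E\le38.25^2$, so $24\ln(t^4E)<741.2$. Therefore
$\ln|\alpha|<2432$. The norm of $\alpha$ has absolute value at least $1$, so
$104(N-1)<2432$. This gives $N\le24$.

\medskip

Theorem \ref{thgraphs} is proved.

\section{Appendix: The auxiliary inequality}\label{appendix}

We prove \eqref{smyth}. Put $f(z)=F(z)-z$. The roots $\xi_j$ are
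$$
0,\quad 0.1980\ldots,\quad 0.3819\ldots,\quad 1,\quad 1.5549\ldots,\quad
2,\quad 2.6180\ldots,\quad 3.2469\ldots\,.
$$
At these points $f=-\infty$. They divide $[0,4]$ into eight intervals, and on
each of them
$$
f''(z)=-\sum_j\frac{w_j}{(z-\xi_j)^2}\le-\frac{2.14}{16}<-\frac18 .
$$
So for $z$ and $z_0$ in the same interval,
$$
f(z)\le f(z_0)+f'(z_0)(z-z_0)-\frac{(z-z_0)^2}{16}\le f(z_0)+4f'(z_0)^2 .
$$
We take one point $z_0$ in each interval. The values below are rounded to
the last digit shown.
$$
\begin{array}{l|c|r}
z_0 & f(z_0) & f'(z_0)\\ \hline
0.1457 & -1.7117 & -0.003\\
0.2554 & -1.7074 & -0.002\\
0.549 & -1.7090 & -0.005\\
1.458 & -1.8737 & 0.002
\end{array}
\qquad\qquad
\begin{array}{l|c|r}
z_0 & f(z_0) & f'(z_0)\\ \hline
1.797 & -1.7220 & -0.003\\
2.198 & -1.7376 & -0.002\\
3.03 & -1.7950 & 0.004\\
3.7 & -1.7115 & 0.006
\end{array}
$$
In all eight cases $f(z_0)<-1.707$ and $|f'(z_0)|<0.01$. Hence
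$f(z)<-1.706$ on $[0,4]$, as required.

\end{document}
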